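# Many-body delocalization at every disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Srivatsa, Moessner and Nielsen proposed that an SU(2) invariant eigenstate, the disordered Haldane-Shastry state, stays critical while disorder localizes the rest of the spectrum. The evidence has been numerical, and the universality class of the state has been disputed. We prove that it has Luttinger liquid scaling at every disorder strength, up to and including completely random spin positions. The second Renyi entropy grows as $1/4$ times the logarithm of the chord length, which rules out the random singlet coefficient $\ln(2)/3$. The second cumulant of the magnetization has coefficient $1/(2\pi^2)$, and the spin glass order parameter equals one for arbitrary positions. The proof rests on an exact formula for the purity as an average over random perfect matchings.

---

Strong disorder can keep an isolated quantum system from thermalizing. In the resulting regime of many-body localization (MBL), the eigenstates have area law entanglement. Non-Abelian symmetry obstructs this behavior [1], and Srivatsa, Moessner and Nielsen [2] proposed using it to exempt a single state. Their Hamiltonian lacks SU(2) symmetry but has an exact singlet eigenstate, the disordered Haldane-Shastry state. Their numerics indicate that this state stays critical when the states at finite energy density become glassy.

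One line of later work has found further exceptional states, now called inverted scars. These include a critical state without emergent symmetry [3] and highly entangled states in the bulk of the spectrum [4,5]. An asymptotically solvable example was recently built from a deterministic hierarchy of mirror symmetries [6].

Another question, the nature of the original protected state, has remained open. Cirac and Sierra [7] found a Renyi coefficient close to the random singlet value $\ln(2)/3$ [8]. Stéphan and Pollmann [9] instead found the Luttinger liquid value for the second cumulant at weak disorder. Reference [2] extended this to stronger disorder and obtained Renyi data closer to $1/4$, but judged them too imprecise to decide. For the state of Ref. [3], the fitted Renyi coefficient drops from $0.247$ to $0.107$ when disorder is added. We know of no proof that the entanglement of the disordered Haldane-Shastry state even grows logarithmically.

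Here, we determine all three diagnostics that Ref. [2] applies to the protected state. The results go beyond earlier work in three ways. First, they are proved in the thermodynamic limit and uniformly in the disorder strength. Second, they settle the value of the Renyi coefficient. Third, they give a condition on the spin positions that guarantees protection: moving one spin to a random place must have a bounded free energy cost.

***Model***—We place an even number $N$ of spins $1/2$ at distinct points $z_j=e^{\mathrm i\phi_j}$. Let $V$ be the set of points and $d_{jk}=|z_j-z_k|$. Up to normalization and single-site signs, which affect nothing below, the state is

$$\psi(s)=\delta_s\prod_{j<k}d_{jk}^{\,s_js_k/2},\tag{1}$$

where $s_j=\pm1$ and $\delta_s$ enforces $\sum_js_j=0$. It is an exact zero energy eigenstate of the Hamiltonian of Ref. [2], as shown in Ref. [10]. The disorder is that of Ref. [2],

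$$\phi_j=2\pi(j+\alpha_j)/N,\tag{2}$$

with independent $\alpha_j$ uniform in $[-\delta/2,\delta/2]$ and $0\le\delta\le N$. An overline denotes the disorder average.

The subsystem $I$ consists of the spins in a fixed arc of length $2\pi L/N$, where $1\le L\le N-1$. Let $S^{(2)}=-\ln\mathrm{Tr}\rho_I^2$, let $C_2$ be the variance of $M=\sum_{j\in I}S^z_j$, and put $\Lambda=\ln[2N\sin(\pi L/N)]$.

**Theorem 1.** *For every $\epsilon>0$ there is a constant $c_\epsilon$ such that, for all $N$, $L$ and $\delta\in[0,N]$,*

$$\overline{\Big|S^{(2)}-\frac{\Lambda}{4}\Big|}+\overline{\Big|C_2-\frac{\Lambda}{2\pi^2}\Big|}\le\epsilon\Lambda+c_\epsilon .\tag{3}$$

*Moreover, $\chi^{\rm SG}=N^{-1}\sum_{j\ne k}\langle\sigma^z_j\sigma^z_k\rangle^2$ equals $1$ for all positions.*

Both coefficients therefore hold in typical samples as well as on average. The von Neumann entropy is at least $S^{(2)}$, so it also violates the area law. The value $\chi^{\rm SG}=1$ was reported without proof in Ref. [2]. Below, $c$ and the constants in $O(\cdot)$ are absolute, and we may assume $N\ge4$.

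***Random matchings***—Give a perfect matching of $V$ the weight $\prod d_{jk}^{-2}$, with the product taken over its bonds. The total weight is the hafnian $\mathrm{Hf}(V)$. Draw a matching with probability proportional to its weight, and write $\mathbb E$ for this average. Conditioned on containing given bonds, the rest is the random matching of the remaining points.

Let $p_{jk}$ be the probability of the bond $jk$. Let $n$ be the number of *crossing* bonds, which join $I$ to its complement $I^c$. Define $A_{jk}=1/\{2\sin[(\phi_j-\phi_k)/2]\}$, with $A_{jj}=0$.

**Lemma 1.** *The matrix $A$ has an inverse $B$, and*

$$e^{-S^{(2)}}=\mathbb E\,2^{-n},\qquad\langle\sigma^z_j\sigma^z_k\rangle=A_{jk}B_{jk},\qquad B_{jk}^2=\frac{\mathrm{Hf}(V\setminus\{j,k\})}{\mathrm{Hf}(V)}\quad(j\ne k).\tag{4}$$

The proof is in the supplemental material. Pfaffian formulas of the second type appear in Ref. [9], and the third formula follows from a known Pfaffian-hafnian identity [11]. The formula for the purity appears to be new.

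Equation (4) gives $\langle\sigma^z_j\sigma^z_k\rangle^2=p_{jk}$. Every spin has exactly one partner, so $\chi^{\rm SG}=1$. The Renyi coefficient will follow from showing that $n$ behaves like a Poisson variable of mean $\Lambda/2$.

***Bound on the correlations***—Let $\mathcal L=-\mathrm iA$, let $U=\mathrm{diag}(z_j)$, and let $e_m$ be the vector with entries $e^{\mathrm i(m+1/2)\phi_j}$. Comparing entries gives

$$U\mathcal LU^\dagger=\mathcal L-1+e_0e_0^\dagger .\tag{5}$$

By rank one interlacing, consecutive eigenvalues of $\mathcal L$ differ by at least $1$. This is the known spacing property of the Sutherland Lax matrix [12]. The spectrum is symmetric and $N$ is even, so the positive eigenvalues obey

$$\lambda_k\ge k-\tfrac12,\qquad\Theta\equiv\sum_{j,k}B_{jk}^2=2\sum_k\lambda_k^{-2}<\pi^2 .\tag{6}$$

The state and the matching are invariant under Möbius maps. By the *frame* of a point $w$ in the unit disk, we mean the image under a disk automorphism that takes $w$ to $0$. In this frame both $d_{jk}^2$ and $B_{jk}^2$ are multiplied by $P_w(z_j)P_w(z_k)$, where $P_w(z)=(1-|w|^2)/|z-w|^2$. Hence

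$$\sum_{j\ne k}p_{jk}\,d_{jk}^2\,P_w(z_j)P_w(z_k)<\pi^2\qquad\text{for every }w.\tag{7}$$

***Disorder***—For a set of odd size, $A$ has a real zero mode $a$. For $V\setminus\{i\}$ we take $a_j=B_{ji}$ and attach the index $i$ to the following functions:

$$\Phi(w)=\sum_j\frac{a_je^{\mathrm i\phi_j/2}}{z_j-w},\qquad u(w)=\sum_ja_j^2P_w(z_j),\qquad h=(1-|w|^2)\frac{|\partial_wu|}{u}\le1 .$$

The condition $Aa=0$ says that $\Phi$ has no constant term at its poles, as for planar ends of minimal surfaces [13]. Thus $\Phi^2$ has no residues, and

$$\Phi^2=\sum_j\frac{a_j^2z_j}{(z_j-w)^2}=\partial_wu .\tag{8}$$

The function $h$ is Möbius invariant. We use the hyperbolic metric $2|dw|/(1-|w|^2)$, with area element $d\mathcal A$, and write $\oint$ for the average over $|\zeta|=1$. Define the cost of moving a spin by

$$\mathcal D=\frac1N\sum_i\oint\ln\frac{\mathrm{Hf}(V)}{\mathrm{Hf}(V\setminus\{i\}\cup\{\zeta\})}.$$

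**Lemma 2.** *Let $q(\varrho)$ be the average of $h_i^2$ over $i$ and over the circle of hyperbolic radius $\varrho$. Then $\mathcal D+4>1/2$ and $\int_0^{\ln N}q\,d\varrho\le c(\mathcal D+4)$.*

*Proof.* The argument is in the spirit of Kotani theory [14]. Since $u_i$ is harmonic, Green's formula gives

$$\ln u_i(0)-\oint\ln u_i(r\zeta)=\frac1{2\pi}\int_{|w|<r}\ln\frac r{|w|}\;h_i^2\,d\mathcal A .\tag{9}$$

Take $r=1-1/N$. By (6) and concavity, the average of $\ln u_i(0)$ over $i$ is at most $\ln(\pi^2/N)$. Also,

$$u_i(r\zeta)\ge\frac1N\sum_j\frac{B_{ij}^2}{|\zeta-z_j|^2}\;\prod_k\Big(1+\frac1{N^2|\zeta-z_k|^2}\Big)^{-1}.$$

By (4), the sum over $j$ equals $\mathrm{Hf}(V\setminus\{i\}\cup\{\zeta\})/\mathrm{Hf}(V)$. Each bracket in the product has mean logarithm $2\,\mathrm{arsinh}(1/2N)\le1/N$. The average of (9) over $i$ therefore lies between $0$ and $\mathcal D+1+2\ln\pi$. Finally, $d\mathcal A=\sinh\varrho\,d\varrho\,d\theta$, and $\ln(r/|w|)\sinh\varrho$ is bounded below by a positive constant for $1\le\varrho\le\ln N$. ∎

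Theorem 1 follows from the next two statements. The first involves no randomness in the positions. The second is proved in the supplemental material.

**Theorem 2.** *For every configuration, the average over rotations of the arc of $|S^{(2)}-\Lambda/4|+|C_2-\Lambda/(2\pi^2)|$ is at most $\epsilon\Lambda+c_\epsilon(\mathcal D+4)$.*

**Lemma 3.** *For the ensemble (2), $\overline{\mathcal D}\le c$ for all $N$ and $\delta$.*

Indeed, the ensemble is invariant under rotation by $2\pi/N$. A smaller rotation moves into or out of $I$ a number of spins with bounded second moment. Each such spin changes $S^{(2)}$ by at most $\ln2$, by (4), and changes $\sqrt{C_2}$ by at most $1/2$. The rotation average can thus be dropped after adjusting $\epsilon$ and $c_\epsilon$. For fixed $\delta$, the same argument allows $I$ to be replaced by $L$ consecutive spins.

***Good scales***—Let $w_t$ be the unit speed geodesic joining the two ends of the arc, with $w_0$ closest to the origin. Map the disk to the upper half plane so that $w_t\mapsto\mathrm ie^t$. The spins then sit at $x_j=\pm e^{t_j}$, with one sign for $I$ and the other for $I^c$. We call $t_j$ the scale of spin $j$.

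The hyperbolic radius of $w_t$ satisfies $\cosh\varrho=\cosh(t)/\sin(\pi L/N)$, so

$$\varrho=\ln N-\Lambda+|t|+O(1).\tag{10}$$

Let $b(w)=\min_i\int h_i^2\,d\mathcal A$, where the integral is over the unit hyperbolic ball around $w$. Given $\eta>0$, call $t$ *good* if $b(w_t)<\eta$, and *bad* otherwise. Lemma 2, Eq. (10) and Markov's inequality give, on average over rotations,

$$\big|\{t\in[-\Lambda,\Lambda]:t\text{ bad}\}\big|\le c(\mathcal D+4)/\eta .\tag{11}$$

The same bound holds for the number of bad points in any fixed subset of $[-\Lambda,\Lambda]$ with spacings at least one.

Call a sequence of odd configurations *flat* if $h\to0$ on compact subsets of the disk. Call a sequence of even configurations flat if removing a suitable point leaves a flat sequence. By (8) and Vitali's theorem, $b(0)\to0$ implies flatness. Let $\nu_V$ be the measure with mass $B_{jk}^2$ at $(\phi_j,\phi_k)$.

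**Lemma 4.** *Let $V$ be a flat sequence of even configurations.*

*(a) $\nu_V\to\frac14d\phi\,d\phi'$ weakly, and $\lambda_k\to k-\frac12$ for each $k$.*

*(b) Let $J$ be an open arc of length less than $2\pi$. Let $V'$ be even configurations that inside $J$ consist of all but a bounded number of the points of $V$, and that are arbitrary outside $J$. Then $\nu_{V'}\to\frac14d\phi\,d\phi'$ vaguely on $J\times J$.*

The proof is in the supplemental material. The freedom outside $J$ is what lets us treat different scales separately.

***Renyi entropy***—We now prove Theorem 2 for $S^{(2)}$. In the frame of $w_t$, a crossing bond has squared length

$$\frac{4\cosh^2[(t_j-t_k)/2]}{\cosh(t_j-t)\cosh(t_k-t)} .$$

This is at least $2e^{-2}$ if the range of scales between $t_j$ and $t_k$ meets $[t,t+1]$. By (7), the mean number of such bonds is at most $c$. This holds for every even subset of $V$, and hence also after conditioning on a bond. The $N_0$ spins with $|t_j|>\Lambda$ lie within $2/N$ of an end of the arc, so $N_0$ has a bounded rotation average.

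Fix an integer $\ell\ge10$, and cut $K=\lfloor2\Lambda/\ell\rfloor$ blocks of length $\ell$ out of $[-\Lambda,\Lambda]$. The *core* of a block omits a unit margin at each end. A block is good if its center is good, and $K_{\rm bad}$ counts the other blocks. For a block $\beta$, let $n_\beta$ count the crossing bonds with both ends in its core. Let $r_\beta$ count the other crossing bonds with an end in $\beta$. The preceding bound gives

$$\mathbb E(n_\beta+r_\beta)\le c\ell,\qquad\mathbb E(n_\beta+r_\beta)^2\le c\ell^2.\tag{12}$$

The weight of having exactly the set $\mathcal C$ of crossing bonds is

$$\mathrm{Hf}(I\setminus\mathcal C)\,\mathrm{Hf}(I^c\setminus\mathcal C)\prod_{jk\in\mathcal C}d_{jk}^{-2},$$

where $I\setminus\mathcal C$ means $I$ with the ends of these bonds removed. Adding two bonds $jk$ and $j'k'$ multiplies this weight by

$$d_{jk}^{-2}\,d_{j'k'}^{-2}\,\big(B^{I\setminus\mathcal C}_{jj'}\big)^2\big(B^{I^c\setminus\mathcal C}_{kk'}\big)^2 .\tag{13}$$

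Suppose that $\beta$ is good and that $n_\beta,r_\beta\le\ell^2$. In the frame of its center, the block consists of two fixed arcs, one on each side. Apply Lemma 4(b) to $I\setminus\mathcal C$ on one arc and to $I^c\setminus\mathcal C$ on the other. As $\eta\to0$, the sum of (13) over ordered pairs of bonds in the core tends to $\mu^2$, where

$$\mu=\iint_{\rm core}\frac{dt\,dt'}{16\cosh^2[(t-t')/2]}=\frac\ell4+O(1).$$

The convergence is uniform in $V$ and $\mathcal C$, since a sequence of counterexamples would be flat. We choose $\eta=\eta(\ell)$ so that the relative error is at most $\ell^{-2}$.

Call a good block *regular* if $n_\beta,r_\beta\le\ell^2$, and let $K_{\rm reg}$ count these blocks. Condition on the following data $\mathcal X$: the set of regular blocks, the parities of their $n_\beta$, and all crossing bonds that are not contained in a regular core. The total weight $\mathcal Z$ of given values of the $n_\beta$ satisfies, in each variable,

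$$(n_\beta+2)(n_\beta+1)\,\mathcal Z(n_\beta+2)=\mu^2\,[1+O(\ell^{-2})]\,\mathcal Z(n_\beta).$$

Up to a factor $e^{O(K)}$, the conditional law is therefore proportional to $\prod_\beta\mu^{n_\beta}/n_\beta!$, restricted to $n_\beta\le\ell^2$ and the given parities. For $x=\mu$ and $x=\mu/2$, the restricted sum of $x^m/m!$ is within a constant factor of $e^x$. Hence

$$\ln\mathbb E\big[2^{-\sum_{\rm reg}n_\beta}\,\big|\,\mathcal X\big]=-\frac\ell8K_{\rm reg}+O(K).\tag{14}$$

For the lower bound on $S^{(2)}$, split according to whether $n\le\Lambda$. In that case at most $2\Lambda/\ell^2$ good blocks are irregular. Equation (14) then gives

$$\mathbb E\,2^{-n}\le2^{-\Lambda}+\exp\Big[-\frac\ell8\Big(K-K_{\rm bad}-\frac{2\Lambda}{\ell^2}\Big)+cK\Big].$$

For the upper bound, Jensen's inequality gives $S^{(2)}\le\ell K/8+cK+\ln(2)\,\mathbb En'$. Here $n'$ counts the crossing bonds not contained in a regular core. The contributions to $\mathbb En'$ are:

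- at most $N_0$ from bonds with an end outside $[-\Lambda,\Lambda]$;
- at most $c(K+\ell)$ from bonds whose range meets a margin or the leftover interval;
- at most $c\ell K_{\rm bad}$ from bad cores;
- at most $cK$ from good but irregular cores, by the second moment in (12).

The two bounds together yield

$$\Big|S^{(2)}-\frac\Lambda4\Big|\le c\Big[\frac\Lambda\ell+\ell(1+K_{\rm bad})+N_0\Big].$$

Averaging over rotations with (11) and taking $\ell$ large proves the claim. The proof for $C_2$ also uses (11) and Lemma 4, and is given in the supplemental material.

***Conclusions***—We have proved that positional disorder of any strength leaves the Haldane-Shastry state with the Renyi coefficient and the magnetization fluctuations of a Luttinger liquid. The result concerns the state itself, so it applies to every Hamiltonian that has it as an eigenstate.

Symmetry alone does not force this behavior. If the spins merge in pairs, the state remains a singlet but tends to a product of dimers. The bound on $\mathcal D$ is what excludes such configurations.

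We have not proved that the other eigenstates in Ref. [2] localize, nor that (1) has the lowest energy. Those statements remain numerical.

Our proof also gives no rate of convergence. The Pfaffian of $A$ is the partition function of a critical Ising model with alternating boundary conditions, and Cardy argued that random boundary fields are marginally irrelevant there [15]. This analogy guided the proof. It suggests logarithmically slow convergence, which could explain the conflicting fits, but we have not established this.

---

## Supplemental material

***Proof of Lemma 1***—Order the angles in $[0,2\pi)$, and let $Z=\sum_s\psi(s)^2$. Let $A^s$ retain the entries of $A$ with $s_j\ne s_k$. For $\sum_js_j=0$, Cauchy's determinant formula reads

$$\mathrm{Pf}A^s=\prod_{j<k}\{2\sin[(\phi_j-\phi_k)/2]\}^{s_js_k}.$$

Its sign does not depend on $s$. Expanding each hyperbolic cosine into exponentials therefore gives $Z=2^{N/2}|\mathrm{Pf}A|$ and

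$$\big\langle e^{\sum_j\theta_js_j}\big\rangle=\mathrm{Pf}[A_{jk}\cosh(\theta_j-\theta_k)]\,/\,\mathrm{Pf}A .$$

The terms of second order in $\theta$ give $\langle s_js_k\rangle=A_{jk}B_{jk}$.

For $W\subset V$, let $Y(W)=\sum\prod_{j<k}d_{jk}^{2s_js_k}$, summed over spins on $W$ with zero total. Then

$$Y(W)=2^{|W|/2}\,\mathrm{Hf}(W),\tag{S1}$$

which is Wick's theorem for an $\mathrm{SU}(2)_1$ current. To check it, move the points to a line, noting that both sides transform alike. As a function of $x_1$, $Y$ is rational and decays at infinity. Its double pole at $x_k$ has coefficient $2Y(W\setminus\{1,k\})$, and the simple poles cancel under $(s_1,s_k)\to(-s_1,-s_k)$. This is the hafnian recursion.

Write $Z^2\,\mathrm{Tr}\rho_I^2$ as a sum over two replicas $s,s'$, and put $s^\pm=(s\pm s')/2$. Then $s^+$ is supported on some set $W$, and $s^-$ on its complement. The exponent of $d_{jk}$ is $2s_j^+s_k^++2s_j^-s_k^-$ for spins on the same side of the cut, and $2s^+_js^+_k$ otherwise. The constraints say that $s^+$ sums to zero, and that $s^-$ sums to zero on each side. Thus

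$$Z^2\,\mathrm{Tr}\rho_I^2=\sum_WY(W)\,Y(I\setminus W)\,Y(I^c\setminus W)=2^N\,\mathrm{Hf}(V)\,\mathbb E\,2^{-n}.$$

The last step uses (S1): given a matching, the crossing bonds must lie in $W$, while each other bond may or may not.

Taking $I=\emptyset$ gives $Z^2=2^N\mathrm{Hf}(V)$. This proves the purity formula and recovers $\det A=\mathrm{Hf}(V)$ [11]. Jacobi's identity for complementary minors then gives the formula for $B_{jk}^2$. ∎

***Proof of Lemma 3***—Measure distances $r_{kl}$ on a ring of length $N$. Spin $k$ is uniform in an interval of length $\delta$ centered at $k$. A spin at a uniformly random position can be drawn from such an interval with a uniformly random center $x$.

Fix $i$ and $x$, and let $j=\lfloor x\rfloor$. Put $v_k=1$ for $k=i,\dots,j-1$ (cyclically), $v_j=x-j$, and $v_k=0$ otherwise. Translate each spin and its interval by $\tau v_k$. At $\tau=1$, the law of the positions is that of $V$ with spin $i$ replaced by the new spin. Writing $\mathcal F(\tau)=\overline{\ln\mathrm{Hf}}$, it suffices to show that $\mathcal F(0)-\mathcal F(1)\le c$.

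Call a pair *active* if $v_k\ne v_l$. Both spins of an active pair lie within $c(r_{kl}+\delta+1)$ of site $i$ or site $j$. For $R=1,2,4,\dots$, consider the pairs with $R<r_{kl}\le2R$ that lie this close to $i$ or $j$. Cover that region by $c(1+\delta/R)$ arcs of length $4R$ and apply (7) to each. This gives

$$\sum_{R<r_{kl}\le2R}p_{kl}\le c\,(1+\delta/R).\tag{S2}$$

*Case $\delta\le1$.* Jensen's inequality for the matching at $\tau=0$ gives

$$\mathcal F(0)-\mathcal F(1)\le2\,\overline{\sum_{\rm active}p_{kl}\ln(1+c/r_{kl})}.$$

By (S2), the pairs with $r_{kl}>1$ contribute at most $\sum_Rc/R$. Only boundedly many active pairs can have $r_{kl}\le1$. For each of them $\overline{\ln(1+c/r_{kl})}\le c$, because $r_{kl}\ge1/2$ if $\delta\le1/2$, and the densities are bounded otherwise.

*Case $\delta>1$.* We have

$$\frac{d}{d\tau}\ln\mathrm{Hf}=-\frac{2\pi}N\sum_{k<l}(v_k-v_l)\,p_{kl}\cot\frac{\phi_k-\phi_l}2 .$$

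Call a pair *swappable* if each spin lies in the interval of the other, and *blocked* otherwise. Exchanging the positions of a swappable pair preserves the law and reverses the sign of its term. These terms therefore cancel on average, and

$$|\mathcal F(1)-\mathcal F(0)|\le c\int_0^1d\tau\;\overline{\sum_{\rm active,\,blocked}p_{kl}/r_{kl}} .$$

To justify differentiating, first replace $d^{-2}$ by $(d^2+\varepsilon)^{-1}$, cancel the swappable terms, and let $\varepsilon\to0$. The estimate for $r_{kl}\le1$ below provides the domination.

In a blocked pair, one spin is within $r_{kl}$ of an end of its own interval. There are $O(\delta^2)$ active pairs that can have $r_{kl}\le1$, and each contributes at most $c\delta^{-2}\int_0^1r\,dr/r$. By (S2), the ranges with $R\ge\delta$ contribute at most $\sum_Rc/R$.

It remains to treat $1\le R<\delta$, which involves only $O(\delta)$ labels. Call a spin *mobile* if it is swappable with at least $\delta/8$ others. Given its position, at least $\delta/2-3$ other intervals contain it and overlap half of its own interval. By Chebyshev's inequality, it is immobile with probability at most $c/\delta$. Since $\sum_lp_{kl}=1$, the immobile spins contribute at most $c$ in total.

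Now condition on the unlabeled positions, so that all admissible labelings are equally likely. The probability that a given point has a given label and is mobile is at most $8/\delta$. Indeed, swaps turn each such labeling into at least $\delta/8$ others, and from each of these the original can be recovered.

At most $cR$ intervals have an end within $2R$ of the point. So the point is mobile and that close to an end of its own interval with probability at most $cR/\delta$. With (S2), the range $R$ contributes at most $cR^{-1}(\delta/R)(R/\delta)=c/R$, which is summable. ∎

***Proof of Lemma 4***—Matrix norms are Hilbert-Schmidt norms. The Taylor coefficients of $\Phi$ are $e_m^\dagger a$ for $m\ge0$, and $e_{-1-m}$ is the complex conjugate of $e_m$. By (8), $|\Phi(w)|\le\|a\|/(1-|w|)$. Cauchy's estimate, applied to a zero mode and to each column of $B$, gives

$$|e_m^\dagger a|\le c(|m|+1)\|a\|,\qquad\|Be_m\|\le c(|m|+1).\tag{S3}$$

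Consider two configurations with matrices $A$ and $A'$. Let $f$ be a smooth periodic function that vanishes at all points not common to both. Let $F$ and $\dot F$ multiply by $f$ and $df/d\phi$ on the common points, and be zero elsewhere. Comparing entries gives

$$AF-FA'=\dot F+\mathcal K,\qquad\mathcal K_{jk}=\frac{f(\phi_k)-f(\phi_j)}{2\sin[(\phi_j-\phi_k)/2]},\tag{S4}$$

where $\mathcal K$ is defined by continuity at coinciding points. Its kernel is smooth and antiperiodic. Hence $\mathcal K=\sum_{l,m}\kappa_{lm}e_le_m^\dagger$, where $\kappa_{lm}$ depends only on $f$ and decays faster than any power.

*Step 1: the form of $B$.* Let $V$ differ by one added or removed point from a flat odd sequence, and rotate that point to $\phi=0$. Normalize the zero mode to $\|a\|^2=2\pi$. Flatness gives $e_m^\dagger a\to0$ for all $m$. It also gives $u\to2\pi$, so that $\sum_ja_j^2\delta_{\phi_j}\to d\phi$. We regard $a$ as a vector on $V$ by dropping an entry or adding a zero.

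For $f\in C_c^\infty(0,2\pi)$, Eq. (S4) gives $Fa=B\dot Fa+B\mathcal Ka$. The last term tends to zero by (S3) and dominated convergence.

Consider the signed measures with mass $B_{jk}a_ja_k$ at $(\phi_j,\phi_k)$. By (6) and the Cauchy-Schwarz inequality, they have limit points, each with an antisymmetric density $Q\in L^2$, and no mass concentrates on the diagonal. The relation just found gives

$$\int Q(\phi,\phi')\,\frac{df}{d\phi'}\,d\phi'=f(\phi).$$

So $Q-\frac12\mathrm{sgn}(\phi-\phi')$ is independent of $\phi'$. Being antisymmetric, it vanishes.

Define $B^0_{jk}=\frac12\mathrm{sgn}(\phi_j-\phi_k)a_ja_k$. Then both $\sum B_{jk}B^0_{jk}$ and $\|B^0\|^2$ tend to $\pi^2$. Since $\|B\|^2<\pi^2$,

$$\|B-B^0\|\to0 .\tag{S5}$$

This proves the convergence of $\nu_V$. It also shows that $\Theta\to\pi^2$, so $\lambda_k\to k-\frac12$ by (6). Part (a) follows. With the numbers $a_j$ kept fixed, (S5) holds for any choice of the origin of the angles, because $B$ and $B^0$ change by the same signs.

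*Step 2: flatness is inherited.* By (5),

$$g(\lambda)\equiv1+e_0^\dagger(\mathcal L-\lambda)^{-1}e_0=\frac{\det(\mathcal L+1-\lambda)}{\det(\mathcal L-\lambda)} .$$

Dominated convergence gives

$$g(0)=\prod_k(1-\lambda_k^{-2})\to\cos\pi=-1,\qquad\frac{g'(0)}{g(0)}=\sum_k\frac2{\lambda_k^2-1}\to0,\tag{S6}$$

where the limiting sum telescopes. Hence $\sum_iu_i(0)h_i(0)=\|Be_0\|^2=g'(0)\to0$.

Flatness is Möbius invariant, so this also holds in the frame of any fixed $w$. The weights $u_i(0)$ change there by bounded factors. Thus $\sum_iu_i(0)h_i(w)\to0$ for every $w$, and this has two consequences.

First, $\sum_{m\ge0}4^{-m}\|Be_m\|^2=\oint\sum_i|\Phi_i(\zeta/2)|^2\to0$. So $\|Be_m\|\to0$ for all $m$.

Second, the sum of $u_i(0)$ over any fixed arc stays bounded below, by (a). Every arc therefore contains points $i$ with $\int_{|w|<1/2}h_i\,d\mathcal A\to0$. For these points, $V\setminus\{i\}$ is flat.

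*Step 3: changes outside $J$.* Let $k$ be a point of $V$ in $J$ that is missing from $V'$. By Step 2, we can remove a point outside $J$ so that a flat odd sequence remains. We then remove $k$, and Steps 1 and 2 apply to the result. After boundedly many repetitions, we may assume that $V$ and $V'$ agree in $J$.

Put the origin of the angles outside $J$, and let $B'$ belong to $V'$. For $f\in C_c^\infty(J)$, Eq. (S4) gives

$$FB'-BF=B\dot FB'+B\mathcal KB' .$$

The last term tends to zero, because $\|Be_l\|\to0$ and (S3) holds for both $B$ and $B'$.

Let $\chi\in C_c^\infty(J)$ be real, and choose $f=1$ on an arc containing its support. Then

$$E\equiv\chi(B'-B)\chi=\chi B\dot FB'\chi+o(1).$$

Each point in the support of $df/d\phi$ lies to one side of the whole support of $\chi$. So $\chi B^0\dot F$ is of the form $(\chi a)v^T$. By (S5) and $\|B'\|<\pi$, we get $E=xy^T+o(1)$ with real vectors $x$ and $y$.

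But $E$ is antisymmetric, and $\|xy^T+yx^T\|^2\ge2\|xy^T\|^2$. Hence $\|E\|\to0$, which proves (b). ∎

***Second cumulant***—We work in the half plane, where (4) holds with $A_{jk}=1/(x_j-x_k)$. Let $f^z_j=1/(x_j-z)$ and $s(z)=\sum_js_jf^z_j$. Using $\sum_js_j=0$, Eq. (4) and partial fractions,

$$\gamma(z,w)\equiv1+(z-w)^2\langle s(z)s(w)\rangle=1+(z-w)\,(f^z)^TBf^w .$$

As a function of $z$, the ratio $\gamma/(z-w)$ has simple poles with no constant terms. At $z=w$ this follows from antisymmetry, and at $z=x_j$ from $AB=1$. The same is true of $(Bf^w)_j$ as a function of $w$. Squaring as in (8), we obtain

$$\gamma^2=1+(z-w)^2\sum_{j,k}\frac{B_{jk}^2}{(x_j-z)^2(x_k-w)^2}.\tag{S7}$$

With $y=e^t$, define

$$X_t=y\,[s(\mathrm iy)+s(-\mathrm iy)],\qquad G(t,t')=\langle X_tX_{t'}\rangle .$$

Direct integration gives $M=\pm\frac1{4\pi}\int X_t\,dt$, and $\langle M\rangle=0$. In the frame of $w_t$, Eq. (4) gives

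$$\gamma(\mathrm iy,-\mathrm iy)=1-\Big\langle\Big|\sum_js_jz_j\Big|^2\Big\rangle=g(0),\qquad G(t,t)\le1-g(0)\le c\,\Theta .\tag{S8}$$

In particular, $|G|\le c$ everywhere.

*Good scales.* For a flat sequence, the sum in (S7) tends to zero by Lemma 4(a), since $\int dx/(x-z)^2=0$. Thus $\gamma^2\to1$ locally uniformly. If $z$ and $w$ are in the same half plane, $\gamma\to1$, because $\gamma(z,z)=1$. Otherwise $\gamma\to-1$, by (S6) and (S8). Therefore $G(t,t')\to\mathrm{sech}^2[(t-t')/2]$ locally uniformly, with the maximum principle covering $t'=t$. Given $\ell\ge1$, we can choose $\eta$ so that

$$\big|G(t,t')-\mathrm{sech}^2[(t-t')/2]\big|\le\ell^{-2}\qquad\text{for good }t\text{ and }|t-t'|\le\ell.\tag{S9}$$

*Distant scales.* In the disk, let $T=\sum B_{jk}^2P_{w_t}(z_j)P_{w_{t'}}(z_k)$. For $\Delta=|t-t'|\ge1$, Eq. (S7) gives

$$|G(t,t')|\le c\big(e^{-\Delta}+e^{-\Delta/2}\sqrt T\big).$$

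The rotation average of $T$ is $H(w_tw_{t'}^*)$, where $H(\omega)=\sum B_{jk}^2P_\omega(z_jz_k^*)$. By (7), $H\le\pi^2$ on $[0,1)$. Comparing the Poisson kernel at $\omega$ with the one at $\max(0,1-|1-\omega|)$ gives

$$H(\omega)\le c\,\frac{|1-\omega|}{1-|\omega|}.$$

For $\omega=w_tw_{t'}^*$, the fraction is at most $\cosh(\Delta/2)$. The rotation average of $|G(t,t')|$ is thus at most $ce^{-\Delta/4}$.

*Scales below the lattice spacing.* For $0\le\omega<1$ we also have $H(\omega)\le c(1-\omega)\sum_{j\ne k}p_{jk}=c(1-\omega)N$. By (10) and (S8), the rotation average of $G(t,t)$ is at most $ce^{\Lambda-|t|}$. So the part of $M$ that comes from $|t|>\Lambda$ has bounded mean square.

Let $M'$ be the remaining part. The integral of $\mathrm{sech}^2[(t-t')/2]$ over $[-\Lambda,\Lambda]^2$ is $8\Lambda+O(1)$. Combining (S9), (11) and the bound for distant scales, the rotation average satisfies

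$$\Big|\langle M'^2\rangle-\frac{8\Lambda}{16\pi^2}\Big|\le c\Big[\Lambda e^{-\ell/4}+\frac\Lambda\ell+\frac{\ell(\mathcal D+4)}\eta+1\Big].$$

By the Cauchy-Schwarz inequality, replacing $M'$ by $M$ adds at most $c$ plus $c$ times the square root of the rotation average of $\langle M'^2\rangle$. Taking $\ell$ large completes the proof of Theorem 2. ∎
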